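\documentclass[envcountsame,runningheads,11pt,a4paper]{llncs}
\usepackage{amsmath,amssymb,a4}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\Cantor}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Div}{\operatorname{div}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\title{Coding Real Numbers for Arithmetic\\ in \emph{Almost Linear} Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Coding Real Numbers for Arithmetic in Almost Linear Time}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
What a computation on real numbers costs depends on how the numbers are encoded.
Lim and Ziegler have proposed \emph{linearly standard} representations as the encodings appropriate for complexity theory:
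$n$ bits of precision occupy $\calO(n)$ bits of a name, and other encodings translate into them with essentially optimal modulus of continuity.
The model case is the signed-digit expansion, which lets a finite automaton add in linear time.
But no finite automaton multiplies signed-digit expansions.
On Turing machines this is as hard as multiplying integers, where all known algorithms lose a power of $\log n$.
Does that cost persist under every linearly standard encoding?

We show that it does not.
We construct a linearly standard representation of the real unit interval, polynomial-time equivalent to signed digits,
under which \emph{every} rational function with integer coefficients is computed, away from its poles, by a \emph{finite automaton} in time
$n\cdot(\log^* n)^{\calO(\log^* n)}$.
This covers addition, subtraction, multiplication and division simultaneously.
The overhead over linear time grows more slowly than any fixed iterate of the logarithm,
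and it also bounds the number of input bits on which an output bit depends.

For the non-archimedean counterpart of the reals we remove the overhead altogether:
The ring $\IF_2[[t]]$ of formal power series has a linearly standard representation
under which a Turing machine adds and multiplies in \emph{linear} time.
\end{abstract}

\setcounter{tocdepth}{2}
\renewcommand{\contentsname}{}
\begin{center}\begin{minipage}{0.98\textwidth}\vspace*{-9ex}\tableofcontents\end{minipage}\end{center}

\section{Introduction}

A machine receives a real number as an infinite stream of bits, its \emph{name}, and it returns results in the same format.
The format can be chosen.
Kreitz and Weihrauch \cite{KW85} have determined the choices that yield the right notion of computability.
Lim and Ziegler \cite{LZ20} ask which choices suit computational \emph{complexity}, and they answer with a quantitative criterion.
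Its strongest form, being \emph{linearly standard}, controls how many bits of a name must be read.
It leaves open how much work must be spent on those bits, even for the basic arithmetic operations.

\begin{example}\label{x:Intro}
\begin{enumerate}
\item[a)]
The \emph{signed-digit} representation $\sigma$ writes $x\in[0;1]$ as $\tfrac12+\sum_{i\geq0}s_i2^{-i-2}$ with $s_i\in\{-1,0,1\}$.
It is linearly standard \cite{LZ20}.
Carries do not propagate, so a finite automaton averages two numbers in linear time \cite{Avi61,Wei00}.
But multiplying $\sigma$-names in time $t(n)$ entails multiplying $n$-bit integers in time $\calO\big(t(\calO(n))\big)$.
\item[b)]
Encoding a number by the signed digits of its logarithm makes multiplication easy, and moves the difficulty to addition.
\item[c)]
A \emph{residue number system} \cite{Gar59} stores an integer modulo many small primes.
Both operations then act on each residue separately.
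However a product is twice as long as its factors, and rounding it back involves all residues at once.
\item[d)]
One could name a sum or product by interleaving the names of the operands and prefixing a tag.
Both operations then take linear time.
But after $D$ nested operations, $n$ digits of the result are spread over about $2^D n$ bits.
This representation has no modulus of continuity, and the criterion of \cite{LZ20} rightly rejects it.
\end{enumerate}
\end{example}
So each operation is cheap on its own, and both are cheap if names may grow.
The difficulty is to have both while names stay short through arbitrarily many operations.

\begin{question}\label{q:Main}
How fast can real addition and multiplication be, with respect to one and the same linearly standard representation?
\end{question}
Linear time is a trivial lower bound.
We match it up to a factor $(\log^*n)^{\calO(\log^*n)}$ for the reals, and up to a constant factor for power series.

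\subsection{Previous/Related Work and Overview}

Quantitative admissibility is developed in \cite{KLSZ18,LZ20}.
On multitape Turing machines, integers can be multiplied in time $\calO(n\log n)$ \cite{HH21}.
A recent preprint achieves $\calO\big(n(\log n)^{1-\kappa}\big)$ for a small $\kappa>0$ \cite{Ope26}.
Polynomials over $\IF_2$ can be multiplied in time $\calO(n\log n\cdot4^{\log^*n})$ \cite{HH19}.
Linear time is known for the stronger storage modification machines \cite{Sch80}, which are not the model of \cite{LZ20}.
The study of arithmetic under arbitrary encodings goes back at least to Winograd \cite{Win67}.

Regarding finite automata, the known results are negative.
Kone\v{c}n\'y has shown that they compute only locally affine $C^1$ functions under affine representations such as $\sigma$ \cite{Kon02},
and only locally M\"obius ones under M\"obius representations \cite{Kon04}.
Nor is the real field $\omega$-automatic \cite{AGKP14}.
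The latter concerns automata that process arguments and result at equal speed, whereas ours read slightly faster than they write.

\begin{table}[htb]\centering\normalsize
\begin{tabular}{c||c|c}
 & \textbf{positional notation} & \textbf{present work}\\ \hline
$[0;1]$ & $\calO\big(n(\log n)^{1-\kappa}\big)$, not finite-state\; & \;$n\cdot(\log^*n)^{\calO(\log^*n)}$, finite-state\\
$\IF_2[[t]]$ & $\calO(n\log n\cdot4^{\log^*n})$ & $\calO(n)$
\end{tabular}
\caption{Time for addition and multiplication under linearly standard representations.}
\end{table}

Several ingredients are borrowed.
We multiply by evaluation and interpolation, following Toom \cite{Too63}.
Nesting the Chinese Remainder Theorem $\log^*n$ times is due to Jung \cite{Jun85}.
Nested residue number systems appear in \cite{HRH18}; there, reduction proceeds by base extension, a global step which we avoid.
Codes that support only a prescribed number of further multiplications resemble leveled homomorphic encryption \cite{BGV12}.
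Barrington's theorem \cite{Bar89} provides the finite automaton.
For power series we combine evaluation on curves with many points \cite{CC88} with Frobenius splitting \cite{MR85}.
The contribution here is a way to round \emph{without leaving the residues}, and to sustain this forever within names of linear length.

\medskip
Subsections~\ref{ss:Rep} and \ref{ss:Circuits} collect the background.
Section~\ref{s:Real} states the result for real numbers (Theorem~\ref{t:Real}) and constructs the representation in three steps,
with proofs in Subsection~\ref{ss:Proofs}.
Section~\ref{s:Series} treats power series (Theorem~\ref{t:Series}) and is independent of Section~\ref{s:Real}.

\subsection{Recap of Representations}\label{ss:Rep}

Cantor space $\Cantor=\{0,1\}^\IN$ carries the metric $2^{-\min\{n:u_n\neq v_n\}}$.
A map between metric spaces has the non-decreasing \emph{modulus} $\mu:\IN\to\IN$
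if arguments within distance $2^{-\mu(n)}$ have values within distance $2^{-n}$.
The \emph{entropy} $\eta(n)$ of a compact space is the least integer such that $2^{\eta(n)}$ closed balls of radius $2^{-n}$ cover it.
A \emph{representation} is a partial surjection $\xi:\subseteq\Cantor\twoheadrightarrow X$.
A \emph{realizer} of $f:\subseteq X^k\to X$ maps any names of $(x_1,\ldots,x_k)\in\dom(f)$ to a name of $f(x_1,\ldots,x_k)$.

A \emph{type-2 machine} is a multitape Turing machine with one-way input and output tapes \cite{Wei00}.
It runs in time $t$ if, on all inputs from its domain, it prints the first $n$ bits within $t(n)$ steps.
A \emph{finite transducer} is the special case without work tapes:
in each step it reads one bit of every input and prints a possibly empty word.
No oracles are used.

\begin{definition}[{\cite[\S2]{LZ20}}]\label{d:Standard}
A representation $\xi$ of $X$ with minimal modulus $\mu$ is \emph{linearly standard} if the following hold.
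\begin{enumerate}
\item[i)] $\mu(n)\leq\eta\big(\calO(n)\big)$.
\item[ii)] Every $\xi':\subseteq\Cantor\to X$ with minimal modulus $\mu'$ factors as $\xi\circ R$,
where $R$ has a modulus $\nu$ with $\nu\big(\mu(n)\big)\leq\mu'\big(\calO(n)\big)$.
\item[iii)] Points at distance at most $2^{-\calO(n)}$ have names that share their first $\eta(n)$ bits.
\end{enumerate}
\end{definition}
Here $\calO(n)$ stands for $cn+c$ with some constant $c$.
The representation $\sigma$ is linearly standard \cite[\S1.3]{LZ20}, and trivially so is the identity of $\Cantor$.

\begin{observation}\label{o:Transfer}
Let $\upsilon$ be $\sigma$ or the identity of $\Cantor$, with range $X$.
Suppose $\xi:\subseteq\Cantor\to X$ and $R:\dom(\upsilon)\to\dom(\xi)$ both have modulus $\calO(n)$, and $\upsilon=\xi\circ R$.
Then $\xi$ is a linearly standard representation.
\end{observation}
\begin{proof}
In both cases $n-1\leq\eta(n)\leq n$, which gives (i).
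For (ii), factor $\xi'=\upsilon\circ R'$.
The minimal modulus of $\upsilon$ is at least $n-1$, so $R'$ has modulus $\mu'\big(\calO(n)\big)$.
The same then holds for $R\circ R'$, and substituting $\mu(n)\leq\calO(n)$ preserves this form.
For (iii), take $\upsilon$-names sharing sufficiently many, namely $\calO(n)$, bits and apply $R$.
\qed\end{proof}
Logarithms are binary.
Let $\log^*n$ be the least $k\geq2$ such that a tower of $k$ twos is at least $n$, and abbreviate
\[ \lambda(n)\;:=\;(\log^*n)^{\log^*n}\;\geq\;4 \enspace . \]
Then $\lambda(2^n)\leq\lambda(n)^3$, and every fixed power of $\lambda$ grows more slowly than every fixed iterate of $\log$.

\subsection{Recap of Circuits}\label{ss:Circuits}

Circuits and formulas consist of constants, negations, and binary conjunctions and disjunctions.
The \emph{depth} of a gate is the length of a longest path leading to it.
Inputs count as gates of depth 0.

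\begin{fact}\label{f:Circuits}
\begin{enumerate}
\item[a)]
The sum of $F$ integers of $\ell$ bits can be computed in depth $\calO(\log F+\log\ell)$.
Two such integers can be multiplied or compared in depth $\calO(\log\ell)$; see \cite{Weg87}.
With precomputed constants, depth $\calO(\log\ell)$ therefore also suffices for division with remainder by a fixed integer,
and for Chinese remaindering with fixed moduli of product below $2^\ell$.
These circuits can be constructed in polynomial time.
\item[b)] {\rm\cite{Bar89}}
A formula of depth $\Delta$ can be converted, in time $2^{\calO(\Delta)}$, into a \emph{program} of at most $4^\Delta$ instructions $(y,\tau_0,\tau_1)$.
Here $y$ is a variable or the constant 0, and $\tau_0,\tau_1\in S_5$.
The formula is false iff the product of the selected permutations $\tau_y$ is the identity.
\end{enumerate}
\end{fact}
It suffices to treat one arithmetic operation,
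\[ g(x_1,x_2,x_3,x_4)\;:=\;x_1x_2+x_3x_4 \enspace . \]
Let $G_D$ be the complete $g$-term of depth $D$, with distinct variables $x_w$ for $w\in\{1,2,3,4\}^D$.
It is a homogeneous polynomial of degree $m=2^D$, and its coefficients are non-negative with sum $2^{m-1}$.
The next lemma is Jung's theorem \cite{Jun85} in the form we need.

\begin{lemma}\label{l:Jung}
Let $D$ be a power of two and $q\leq2^\ell$.
Then $G_D\bmod q$ has a circuit of depth $\calO\big((D+\log\ell)\cdot\log^*\ell\big)$, constructible in time polynomial in $2^D\ell$.
\end{lemma}
\begin{proof}
Let $k=k(\ell)$ be the least power of two with $k\geq\log\ell$.
If $D\leq k$, then $G_D$ arises from $G_k$ by substituting constants.
Otherwise it consists of $D/k$ rounds of $G_k$.
So it suffices to evaluate $G_k$ in depth $k\cdot T(\ell)$ with $T(\ell)=\calO(\log^*\ell)$, which is trivial for bounded $\ell$.

Over $\IZ$, the value of $G_k$ has at most $2^k(\ell+1)=\calO(\ell^3)$ bits.
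It is thus determined by its residues modulo $\calO(\ell^3)$ primes of $\ell'=\calO(\log\ell)$ bits.
Reduce the inputs, evaluate $G_k$ modulo each prime in $k/k(\ell')$ rounds, recombine, and reduce modulo $q$.
This gives $T(\ell)\leq T(\ell')+\calO(1)$.
The construction time is polynomial in $\ell\cdot\ell'\cdot\ell''\cdots$, hence in $\ell$.
\qed\end{proof}

\section{Real Arithmetic in Almost Linear Time}\label{s:Real}

Our answer to Question~\ref{q:Main} is the following.

\begin{theorem}\label{t:Real}
There is a linearly standard representation $\xi:\subseteq\Cantor\twoheadrightarrow[0;1]$ with these properties:
\begin{enumerate}
\item[a)] $\xi$-names and $\sigma$-names can be translated into each other in polynomial time.
\item[b)] Let $K\subseteq[0;1]^k$ be compact and $f=P/Q:K\to[0;1]$, where $P,Q$ are integer polynomials and $Q$ has no zero in $K$.
Then a finite transducer computes a realizer of $f$ in time $n\cdot\lambda(n)^{\calO(1)}$.
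\item[c)] Bit $n$ of that realizer is a function of $\lambda(n)^{\calO(1)}$ bits of the input names, at positions that depend only on $f$ and $n$.
\end{enumerate}
\end{theorem}
The proof is given in Subsection~\ref{ss:Proofs}.
The implied constants depend on $f$, but $\xi$ does not.
The time bound holds for \emph{all} names, including those produced by any number of earlier operations.

\begin{corollary}\label{c:Real}
\begin{enumerate}
\item[a)] Under $\xi$, averaging and multiplication take time $\calO(n\cdot\log\cdots\log n)$, for any fixed number of logarithms, and constant space.
\item[b)] Two linearly standard representations can be polynomial-time equivalent, while only one of them admits multiplication by a finite transducer.
\item[c)] Multiplication under $\sigma$ cannot be done in time $n\cdot\lambda(n)^{\calO(1)}$, unless integers can be multiplied in such time.
\end{enumerate}
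\end{corollary}
Item~(b) follows with \cite{Kon02}, and Item~(c) with Example~\ref{x:Intro}a).

\subsection{Graded Residue Codes}\label{ss:Codes}

Cut a number into several long digits, and store each digit modulo a common set of primes.
The leading part of a product is an \emph{integer polynomial} in the digits of the factors.
So it can be computed for each prime separately, and this takes the place of rounding.
The resulting digits are oversized.
We make up for that by merging them into fewer and longer digits, again by an integer polynomial.
Each operation thus uses up some of the fineness of the subdivision.
The \emph{grade} defined below measures how much is left.
To make the arithmetic modulo each prime cheap as well, we encode every residue in the same way, recursively.

Fix a power of two $p$, the \emph{precision}.
Let $\ell_0:=2p$ and $\ell_{h+1}:=2\lceil\log\ell_h\rceil$, and let $d\geq1$ be minimal with $\ell_d\leq2^{10}$.
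Then $d=\Theta(\log^*p)$.
Whenever $\ell_h>2^{10}$, let $\calP_h$ consist of the first
\[ N_h\;:=\;\Big\lceil\frac{1+(1+1/d)\,\ell_h}{\ell_{h+1}-1}\Big\rceil \]
primes above $2^{\ell_{h+1}-1}\geq\ell_h^2/2$.
There are at least $x/(3\ln 2x)$ primes between $x$ and $2x$, so
\begin{equation}\label{e:Primes}
\ell_h<q<2^{\ell_{h+1}}\ \text{ for all }q\in\calP_h,\qquad\text{and}\qquad
\prod\nolimits_{q\in\calP_h}q\;>\;2\cdot2^{(1+1/d)\ell_h}\enspace .
\end{equation}
Let $D_0=D_0(p)$ be the least power of two with $2^{D_0}\geq32d$; thus $D_0=\calO(\log\log^*p)$.
A \emph{grade} is a power of two $D\geq D_0$.
For a grade $D$ we always write $m:=2^D$.
Its number of digits is $r:=m^2$ if $D>D_0$, and $r:=1$ if $D=D_0$.

\begin{definition}\label{d:Code}
For $h=d,\ldots,0$ we define bit strings called \emph{$(h,D)$-words}, each with an integer \emph{value}.
\begin{enumerate}
\item[a)]
If $\ell_h<m^3$, a word is \emph{plain}: it consists of $\ell_h$ bits, read as a binary numeral.
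This always applies to $h=d$.
\item[b)]
If $\ell_h\geq m^3$, let $b:=\lceil\ell_h/r\rceil$.
A word is a concatenation of $(h+1,D)$-words $W_{k,q}$ for $0\leq k<r$ and $q\in\calP_h$.
There must exist integer \emph{digits} $z_k$ with $|z_k|\leq2^{(1+1/d)b}$ such that each $W_{k,q}$ has value congruent to $z_k$ modulo $q$.
The digits are unique by \eqref{e:Primes}.
The value of the word is $\sum_k z_k2^{bk}$.
\item[c)]
A \emph{$(p,D)$-code} of $x\in[-1;1]$ describes a number $\tilde x$ with $|x-\tilde x|\leq2^{-p-4D}$.
If $2p\geq m^3$, it is a $(0,D)$-word of value $2^{2p}\tilde x$.
Otherwise it is the integer $2^{p+4D}\tilde x$, written in binary with sign on $p+4D+2$ bits.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:Code}
\begin{enumerate}
\item[a)]
All $(p,D)$-codes have the same length, between $p$ and $\calO(p\,r^d+D)$.
In particular $(p,D_0)$-codes have length $\calO(p)$.
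\item[b)]
A dyadic rational within $2^{-p-4D-1}$ of $x$ can be turned into a $(p,D)$-code of $x$, in time polynomial in the lengths of both.
If $2p<m^6$ and the rational has $m^{\calO(1)}$ bits, then a circuit of depth $\calO(D)$ does so.
\end{enumerate}
\end{lemma}
Call a real tuple $(x_w)$ \emph{bounded} if all subterms of $G_D$ take values in $[-1;1]$ on it.
The depth in the next statement is almost independent of the precision.

\begin{proposition}\label{p:Circuit}
For every precision $p$ and grade $D$ there is a circuit $C_{p,D}$ of depth $\calO\big(D\log^*(p+D)\big)$
that maps any $(p,2D)$-codes of the entries of a bounded tuple to a $(p,D)$-code of its value under $G_D$.
It can be constructed in time polynomial in $p$ and $2^{D\log^*(p+D)}$.
\end{proposition}

\subsection{From Terms to Single Operations}\label{ss:History}

The circuit $C_{p,D}$ handles a whole term at once, while a realizer handles a single operation.
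We therefore keep all the circuits in progress at all times, and let each operation advance them by a few layers.
Put
\[ \Delta_{p,D}:=\big\lceil2\cdot\operatorname{depth}(C_{p,D})/D\big\rceil\ \text{ for }D>D_0,
\qquad \Delta_{p,D_0}:=\operatorname{depth}(C_{p,D_0})\enspace . \]
Proposition~\ref{p:Circuit} and $D_0=\calO(\log\log^*p)$ give
\begin{equation}\label{e:Delta}
4^{\Delta_{p,D}}\;\leq\;\lambda(p+D)^{\calO(1)}\enspace .
\end{equation}

\begin{definition}\label{d:History}
\begin{enumerate}
\item[a)]
A \emph{history} $\calH$ assigns to each node $v\in\{1,2,3,4\}^*$ a number $x_v\in[-1;1]$ such that $x_v=g(x_{v1},x_{v2},x_{v3},x_{v4})$.
For every $v,p,D$ it also specifies an input for $C_{p,D}$, consisting of $(p,2D)$-codes of the numbers $x_{vw}$ with $|w|=D$.
The \emph{value} of $\calH$ is the number $x_\epsilon$ at the root.
\item[b)]
A \emph{coordinate} is a tuple $\kappa=(v,p,D,\gamma)$, where $\gamma$ is a gate of $C_{p,D}$ of depth at most $(|v|+1)\cdot\Delta_{p,D}$.
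The bit $\calH(\kappa)$ is the value of $\gamma$ on the input specified for $v,p,D$.
\end{enumerate}
\end{definition}
In any history, $C_{p,D}$ at node $v$ outputs a $(p,D)$-code of $x_v$.
The output gates of $C_{p,D_0}$ at the root are coordinates.
We call them the \emph{result coordinates}.

\begin{lemma}\label{l:Local}
To each coordinate $\kappa=(v,p,D,\gamma)$ there is a formula $\varphi_\kappa$ of depth at most $\Delta_{p,D}$,
in variables $(s,\kappa')$ with $s\in\{1,2,3,4\}$ and coordinates $\kappa'$, such that:
\begin{enumerate}
\item[a)]
Let $\calH_1,\ldots,\calH_4$ be histories with values $x_1,\ldots,x_4$, where $x:=g(x_1,\ldots,x_4)\in[-1;1]$.
Then there is a history $\calH$ of value $x$ such that each $\calH(\kappa)$ is the value of $\varphi_\kappa$ under $(s,\kappa')\mapsto\calH_s(\kappa')$.
\item[b)]
If $v\neq\epsilon$, every $\kappa'$ in $\varphi_\kappa$ has the form $(v',p,D,\gamma')$ with $|v'|=|v|-1$.\\
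If $v=\epsilon$, it has the form $(v',p,2D,\gamma')$ with $|v'|=D-1$.
\end{enumerate}
\end{lemma}

\subsection{Constructing the Representation}\label{ss:Layout}

A one-way automaton cannot look up coordinates, and it cannot generate the formulas $\varphi_\kappa$.
So a name lists the coordinates, with repetitions, in the order in which they will be needed.
It also carries the instructions for processing them, including instructions that reproduce the instructions.

Divide the bit positions $n\in\IN$ into consecutive \emph{cells} of constant size.
A cell has fields for an index $s\in\{1,2,3,4\}$, for $\tau_0,\tau_1\in S_5$, for a \emph{flag}, for one \emph{operand} bit, and for one \emph{result} bit.
Fix a large integer $c$.
Divide the cells after cell 0 into consecutive \emph{blocks} $B_0,B_1,\ldots$, where $B_n$ has $\lambda(n)^c$ cells.

\begin{definition}\label{d:Layout}
Each position receives a \emph{label}, which is a coordinate or one of the constants $0,1$.
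\begin{enumerate}
\item[a)]
The result bits of cells $0,1,2,\ldots$ are labeled with the result coordinates, first those for $p=1$, then for $p=2,4,\ldots$.
\item[b)]
A cell is \emph{idle} if $s=1$, $\tau_0=\tau_1=\mathrm{id}$, and its operand is labeled 0.
Cell 0 is idle.
The flag is set exactly in the last cell of each block.
\item[c)]
Block $B_n$ holds a program according to Fact~\ref{f:Circuits}b), padded with idle cells.
It is the program for $\varphi_\kappa$ if position $n$ is labeled with the coordinate $\kappa$, and otherwise the program for the constant labeling $n$.
An instruction $\big((s,\kappa'),\tau_0,\tau_1\big)$ occupies one cell:
$s,\tau_0,\tau_1$ are written as constant labels, and the operand is labeled $\kappa'$.
An instruction without variable has $s=1$ and operand label 0.
\item[d)]
The \emph{name} of a history $\calH$ is the sequence of labels, with each coordinate $\kappa$ replaced by $\calH(\kappa)$.
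Let $\zeta$ map this name to the value of $\calH$.
\end{enumerate}
\end{definition}
Position $n$ lies before block $B_n$, so the recursion in (c) is well-founded.

\begin{lemma}\label{l:Layout}
For sufficiently large $c$, every program fits into its block, and the first $n$ labels are computable in time polynomial in $n$.
If position $n$ is labeled $(v,p,D,\gamma)$, then
\begin{equation}\label{e:Position}
p\leq n+1\qquad\text{and}\qquad D\cdot\log^*(p+D)\;\leq\;\calO\big(\log(n+2)\big)\enspace .
\end{equation}
\end{lemma}

\begin{proposition}\label{p:Zeta}
\begin{enumerate}
\item[a)] $\zeta$ is a well-defined representation of $[-1;1]$ with modulus $\calO(n)$.
A $2^{-n}$-approximation can be computed from a name in polynomial time.
\item[b)] A finite transducer realizes $g$, on the tuples with value in $[-1;1]$, in time $\calO\big(n\lambda(n)^c\big)$.
The moments at which it prints do not depend on the input names.
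\item[c)] There is a polynomial-time translation from $\sigma$ to $\zeta$ with modulus $\calO(n)$.
\end{enumerate}
\end{proposition}

\subsection{Deferred Proofs from Section~\ref{s:Real}}\label{ss:Proofs}

\begin{proof}[Lemma~\ref{l:Code}]
\begin{enumerate}
\item[a)]
Only the case $2p\geq m^3$ needs proof.
Let $e\leq d$ be the first index with $\ell_e<m^3$.
A code has length
\[ \ell_e\prod\nolimits_{h<e}rN_h\;=\;2p\cdot r^e\cdot\prod\nolimits_{h<e}N_h\ell_{h+1}/\ell_h \enspace . \]
Since $\ell_{h+1}^2=\calO(\ell_h)$, each factor of the last product lies between $1$ and $(1+1/d)\big(1+\calO(1/\ell_{h+1})\big)$.
As $\ell_{h+1}\leq\ell_h/2$, the sum of the $1/\ell_{h+1}$ is bounded.
So is $(1+1/d)^d$, and hence so is the product.
\item[b)]
Clip the rational to $[-1;1]$.
Round it to the nearest multiple of $2^{-2p}$ if $2p\geq m^3$, and of $2^{-p-4D}$ otherwise.
The first case implies $p\geq4D$, so either way the additional error is at most $2^{-p-4D-1}$.

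An integer $z$ with $|z|\leq2^{\ell_h}$ is turned into a non-plain $(h,D)$-word as follows.
Cut $|z|$ into $r$ digits of size at most $2^b$, give them the sign of $z$, and encode their least non-negative residues recursively.
If $\ell_h<m^6$, then $\ell_{h+1}\leq12D<m^3$, so the recursion stops after one step.
Fact~\ref{f:Circuits}a) then gives depth $\calO(D)$.
\qed\end{enumerate}
\end{proof}

For Proposition~\ref{p:Circuit} we need a class of computations that is preserved when passing from numbers to residues of their digits.
Fix $p$ and $D$.
An \emph{$F$-expression modulo $q$} is a sum
\[ \sum\nolimits_{i=1}^F a_i\cdot G_D\big((L_{i,w})_w\big) \]
with constants $a_i\in\IZ/q$ and linear forms $L_{i,w}$ over $\IZ/q$ of at most $F$ terms each.
Note that $(h,2D)$-words are plain iff $\ell_h<m^6$.
Otherwise they have $m^4$ digits to base $2^{b'}$, where $b':=\lceil\ell_h/m^4\rceil$, each of absolute value at most $2^{2b'}$.
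The letters $r$ and $b$ keep referring to grade $D$.

\begin{lemma}\label{l:Digits}
Suppose $\ell:=\ell_h\geq m^6$, and let $F:=m^{5h}$.
Let $z_j$ be integer variables with $|z_j|\leq2^{2b'}$.
For $1\leq i\leq F$ and $|w|=D$, let $\Lambda_{i,w}(t)$ be a sum of at most $Fm^4$ terms $A(t)\cdot z_j$,
with fixed polynomials $A\in\IZ[t]$ of degree below $m^4$ and coefficients in $[0;2^{b'})$.
Write
\[ G_D\big((\Lambda_{i,w}(t))_w\big)\;=\;\sum\nolimits_{n<m^5}H_{i,n}\,t^n\enspace . \]
\begin{enumerate}
\item[a)] $\sum_{i,n}|H_{i,n}|\leq2^{5mb'}\leq2^{b/d}$.
\item[b)] For any fixed integers $c_{i,n}\in[0;2^\ell)$ one can write
\[ \sum\nolimits_{i,n}c_{i,n}H_{i,n}\;=\;\sum\nolimits_{k<r}y_k2^{bk}\qquad\text{with}\quad|y_k|\leq2^{(1+1/d)b}\enspace , \]
where each $y_k$ is, modulo each $q\in\calP_h$, a fixed $m^{5(h+1)}$-expression in the $z_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
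\item[a)]
Let $\|\cdot\|$ denote the sum of the absolute values of the coefficients; it is submultiplicative.
From $m\geq32d$ and $b'\geq m^2$ we get $2Fm^8\leq m^{5d+9}\leq m^m\leq2^{b'}$.
Hence
\[ 2\|\Lambda_{i,w}\|\;\leq\;2\cdot Fm^4\cdot m^42^{b'}\cdot2^{2b'}\;\leq\;2^{4b'}\enspace . \]
As $G_D$ has degree $m$ and coefficient sum below $2^m$, this gives $\sum_n|H_{i,n}|\leq2^{4mb'}$.
There are $F\leq2^{b'}$ indices $i$.
Finally $5mb'\leq10\ell/m^3\leq\ell/(m^2d)\leq b/d$.
\item[b)]
Expand $c_{i,n}=\sum_{k<r}c_{i,n,k}2^{bk}$ with $0\leq c_{i,n,k}<2^b$, and put $y_k:=\sum_{i,n}c_{i,n,k}H_{i,n}$.
The bound on $y_k$ follows from (a).
By \eqref{e:Primes}, $q>m^5$.
Interpolation modulo $q$ therefore expresses each $H_{i,n}$ as a fixed linear combination of the values
$G_D\big((\Lambda_{i,w}(a))_w\big)$ for $a=0,\ldots,m^5-1$.
There are $Fm^5$ pairs $(i,a)$, and each $\Lambda_{i,w}(a)$ is a linear form of at most $Fm^4$ terms.
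\qed\end{enumerate}
\end{proof}

\begin{lemma}\label{l:Modular}
Let $1\leq h\leq d$ and $q\leq2^{\ell_h}$, and let $E$ be an $m^{5h}$-expression modulo $q$.
Some circuit of depth $\calO(dD)$ maps any $(h,2D)$-words for the variables to an $(h,D)$-word whose value is congruent to $E$ modulo $q$.
\end{lemma}
\begin{proof}
We use downward induction on $h$.
If $\ell_h<m^6$, in particular if $h=d$, the inputs are binary numerals.
Evaluate $E$ by Fact~\ref{f:Circuits}a) and Lemma~\ref{l:Jung}, and encode the result as in the proof of Lemma~\ref{l:Code}b).
The depth is $\calO(hD+D\log^*\ell_h)=\calO(dD)$.

Now let $\ell_h\geq m^6$, so that each variable is given as $x=\sum_{k<m^4}z_k2^{b'k}$.
Replace each term $a\cdot x$ of $L_{i,w}$ by $\sum_kA_k(t)z_k$,
where the coefficients of $A_k$ are the base-$2^{b'}$ digits of $(a2^{b'k}\bmod q)$.
This yields $\Lambda_{i,w}$ as in Lemma~\ref{l:Digits}, with $\Lambda_{i,w}(2^{b'})\equiv L_{i,w}$ modulo $q$.
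With $c_{i,n}:=(a_i2^{b'n}\bmod q)$ we obtain
\[ E\;\equiv\;\sum\nolimits_{i,n}c_{i,n}H_{i,n}\;=\;\sum\nolimits_{k<r}y_k2^{bk}\pmod q\enspace . \]
For every $q'\in\calP_h$, the input contains $(h+1,2D)$-words with values congruent modulo $q'$ to the input digits.
By Lemma~\ref{l:Digits}b) and induction, some circuit turns these into an $(h+1,D)$-word with value congruent to $y_k$ modulo $q'$.
Place these circuits side by side, for all $k$ and $q'$.
Their outputs form an $(h,D)$-word with digits $y_k$.
This step adds no gates, so the depth does not grow during the induction.
\qed\end{proof}

\begin{proof}[Proposition~\ref{p:Circuit}]
The input codes describe numbers $\tilde x_w$ with $|\tilde x_w-x_w|\leq2^{-p-8D}$.
If arguments in $[-1;1]$ are perturbed by at most $\varepsilon\leq\tfrac12$, then $g$ changes by at most $5\varepsilon$.
Since the tuple is bounded,
\begin{equation}\label{e:Error}
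\big|G_D(\tilde x)-G_D(x)\big|\;\leq\;5^D2^{-p-8D}\;\leq\;2^{-p-4D-1}\enspace .
\end{equation}
First suppose $2p<m^6$.
Then the inputs are binary integers of at most $m^7$ bits.
Lemma~\ref{l:Jung} with modulus $2^{m^9}$ evaluates $G_D$ on them exactly, in depth $\calO(D\log^*D)$.
By homogeneity this gives $G_D(\tilde x)$, and Lemma~\ref{l:Code}b) applies.

Now suppose $\ell:=2p\geq m^6$.
Here $b'=\ell/m^4$ exactly, because $\ell$ and $m$ are powers of two.
Apply Lemma~\ref{l:Digits} with $h=0$ to $\Lambda_w(t):=\sum_kz_{w,k}t^k$, where $z_{w,k}$ are the digits of the code of $x_w$.
Then $\tilde x_w=2^{-\ell}\Lambda_w(2^{b'})$, and by homogeneity
\[ 2^\ell\,G_D(\tilde x)\;=\;\sum\nolimits_{n<m^5}H_n\cdot2^{b'n-(m-1)\ell}\enspace . \]
All exponents are below $\ell$.
So we may take $c_n:=\lfloor2^{b'n-(m-1)\ell}\rfloor$ and put $y:=\sum_nc_nH_n$.
By Lemma~\ref{l:Digits}a) and $5mb'=10p/m^3\leq p/2$,
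\[ \big|2^{-\ell}y-G_D(\tilde x)\big|\;\leq\;2^{-3p/2}\;\leq\;2^{-p-4D-1}\enspace . \]
Together with \eqref{e:Error}, any $(0,D)$-word of value $y$ is thus a $(p,D)$-code of $G_D(x)$.
Lemmas~\ref{l:Digits}b) and \ref{l:Modular}, the latter with $h=1$, produce all subwords of such a word in depth $\calO(dD)$.

In this second case the circuit consists of $\calO(p\,m^{2d})$ instances of the base case of Lemma~\ref{l:Modular}, each of size $m^{\calO(d)}$.
Their constants come from the digit expansions and interpolations above, which take time polynomial in $p$ and $m^d$.
In the first case the construction takes time $m^{\calO(1)}$.
\qed\end{proof}

\begin{proof}[Lemma~\ref{l:Local}]
Form $\calH$ by attaching $\calH_1,\ldots,\calH_4$ below a new root of value $x$, keeping all their circuit inputs.
At the root, $C_{p,D}$ needs a $(p,2D)$-code for each node $w=sw'$ of length $D$.
We take the output of $C_{p,2D}$ at node $w'$ of $\calH_s$.
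This makes $\calH$ a history.
Those output gates are coordinates of $\calH_s$, because
\[ \operatorname{depth}(C_{p,2D})\;\leq\;D\cdot\Delta_{p,2D}\;=\;(|w'|+1)\cdot\Delta_{p,2D}\enspace . \]
Now let $\kappa=(v,p,D,\gamma)$, and unfold the gate $\gamma$ for $\Delta_{p,D}$ layers into a formula, stopping at inputs and constants.
Its leaves are gates of depth at most $|v|\cdot\Delta_{p,D}$.
If $v=sv'$, they are therefore coordinates of $\calH_s$ at node $v'$.
If $v=\epsilon$, they are constants or inputs of $C_{p,D}$, and we have just identified those inputs with coordinates.
In both cases the formula does not depend on the histories, and it has the form claimed in (b).
\qed\end{proof}

\begin{proof}[Lemma~\ref{l:Layout}]
We prove \eqref{e:Position} for any position labeled so far, with constants independent of $c\geq1$.
Trace the label back.
This gives positions $n_0<n_1<\cdots<n_j=n$, where $n_0$ is a result bit and $n_{i+1}$ is an operand bit in block $B_{n_i}$.
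By Lemma~\ref{l:Local}b) they all carry the same precision $p$.
The result coordinates of smaller precision number at least $1+2+\cdots+p/2$, so $n_0\geq p-1$.
This is the first claim.

If $D\leq2D_0$, then $D\log^*(p+D)=\calO(\log^*p\cdot\log\log^*p)=\calO(\log2p)$, and the second claim follows.
So let $D\geq4D_0$.
By Lemma~\ref{l:Local}b), the chain passes through $D/4$ coordinates of grade $D/2$; hence $j\geq D/4$.
Counting the cells before $B_{n_i}$ gives $n_{i+1}\geq1+\sum_{k<n_i}\lambda(k)$.
In particular
\[ n_{i+1}+1\;\geq\;2\,(n_i+1)\qquad\text{and}\qquad n_{i+1}\;\geq\;\tfrac12\,n_i\cdot\lambda\big(\lfloor n_i/2\rfloor\big)\enspace . \]
By the first inequality, $n_i+1\geq2^{D/8}p$ for all $i\geq D/8$.
By the second, each of the at least $D/8$ subsequent steps multiplies the position by $2^{\Omega(\log^*(p+D))}$.
This proves \eqref{e:Position}.

Consequently $p+D\leq\calO(n)$.
By \eqref{e:Delta}, the program for position $n$ has at most $\lambda(n)^{\calO(1)}$ instructions.
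The exponent is independent of $c$, and we choose $c$ above it.
Finally \eqref{e:Position} and Proposition~\ref{p:Circuit} show that all circuits relevant to the first $n$ labels can be constructed in time polynomial in $n$.
So can the formulas and programs derived from them.
\qed\end{proof}

\begin{proof}[Proposition~\ref{p:Zeta}]
\begin{enumerate}
\item[a)]
By Lemma~\ref{l:Code}a), the result bits of the first $\calO(p)$ cells contain a $(p,D_0)$-code of the value.
So $\zeta$ is well-defined with modulus $\calO(n)$, and Chinese remaindering decodes it in polynomial time.
Every $x\in[-1;1]$ is the value of a history:
give each node of value $y$ the children $y,1,0,0$, and choose any codes.
\item[b)]
The transducer reads one cell from each of the four inputs.
It multiplies a stored permutation by $\tau_y$, where $y$ is the operand bit of input number $s$.
When the flag is set, it prints whether the stored permutation differs from the identity, and then resets it.
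By Lemma~\ref{l:Local}a), at the end of $B_n$ it prints bit $n$ of the name of $\calH$.
This happens after $\calO\big((n+1)\lambda(n)^c\big)$ steps.
\item[c)]
Use the history from (a), whose nodes have only the values $x,1,0$.
Obtain each $(p,2D)$-code of $x$ from the first $\calO(p+D)$ signed digits by Lemma~\ref{l:Code}b).
By Lemma~\ref{l:Layout}, bit $n$ of the name then depends on $\calO(n)$ signed digits.
It is found by constructing and evaluating a circuit, in time polynomial in $n$.
\qed\end{enumerate}
\end{proof}

\begin{proof}[Theorem~\ref{t:Real}]
A $\xi$-name of $x$ is the bitwise interleaving of $\zeta$-names of the six numbers
\[ u,\ v,\ 0,\ 1,\ -1,\ \tfrac12\qquad\text{where}\quad\tfrac12\leq v\leq1\quad\text{and}\quad x=u/v\in[0;1]\enspace . \]
The quotient is Lipschitz on this range, so $\xi$ has modulus $\calO(n)$.
Rational approximations to $x$, and from them signed digits \cite[\S7.2]{Wei00}, can be computed in polynomial time.
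Conversely, choosing $u=x$ and $v=1$ translates $\sigma$ to $\xi$ in polynomial time and with modulus $\calO(n)$;
the names of the constants are produced as in Proposition~\ref{p:Zeta}c).
This proves (a), and Observation~\ref{o:Transfer} shows that $\xi$ is linearly standard.

For (b), let $K'$ be the compact set of all $(u_i,v_i)_{i\leq k}$ with $v_i\in[\tfrac12;1]$ and $(u_i/v_i)_i\in K$.
Substitute $u_i/v_i$ into $f=PQ/Q^2$, clear denominators, and scale by a power of two.
This gives $f=U/V$ with polynomials $U,V$ over $\IZ[\tfrac12]$ and $0<V\leq1$ on $K'$.
Put $S:=\sum_{i<N}(1-V)^i$.
For large $N$ we have $VS=1-(1-V)^N\in[\tfrac12;1]$ and $0\leq US\leq VS$ on $K'$.
So it suffices to compute $\zeta$-names of the six polynomials $US,VS,0,1,-1,\tfrac12$.

Each of them is bounded by 1 on $K'$.
Each has the form $2^{-j}\sum_i\pm M_i$ with at most $2^e$ monomials $M_i$, possibly repeated, for some $e\geq j$.
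Compute $\sum_i\pm2^{-e}M_i$ and double the result $e-j$ times, using $xy=g(x,y,0,0)$ and $x+y=g(x,1,y,1)$.
This is a $g$-term in the variables and the four constants, and all its subterms stay in $[-1;1]$ on $K'$.
Pad with $y=g(y,1,0,0)$ until all leaves of all six terms have the same depth.

Now put one copy of the transducer from Proposition~\ref{p:Zeta}b) at each inner node, and feed the leaves from the input names.
Copies at equal depth print simultaneously, so together they form one finite transducer.
Its time bound is a fixed iterate of $n\mapsto\calO\big(n\lambda(n)^c\big)$, which is $n\cdot\lambda(n)^{\calO(1)}$.
In each copy, output bit $n$ is a function of the $\lambda(n)^c$ operand bits selected in block $B_n$.
This gives (c).
\qed\end{proof}

\section{Power Series Arithmetic in Linear Time}\label{s:Series}

The overhead $\lambda(n)^{\calO(1)}$ arises from nesting about $\log^*n$ residue systems.
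In positive characteristic, a single algebraic curve can replace the whole nest.
Identify $\Cantor$ with $\IF_2[[t]]$ by reading bits as coefficients.

\begin{theorem}\label{t:Series}
$\IF_2[[t]]$ has a linearly standard representation, computably equivalent to the identity,
under which type-2 machines add and multiply in time $\calO(n)$.
\end{theorem}
The proof is given in Subsection~\ref{ss:Series}.

\subsection{Local Degree Reduction}

As in \cite{CC88}, we store an element of a large finite field as a function on a curve, through its expansions at rational points.
Multiplying such functions raises their pole order.
The Cartier operator will lower it again, working at each point separately.

For a divisor $E$, let $\calL(E)$ be the space of functions $f$ with $\Div(f)\geq-E$, including $f=0$.
Write $\operatorname{ord}_P$ for the order at a place $P$.
Besides the Riemann--Roch Theorem we use:

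\begin{fact}\label{f:Curves}
\begin{enumerate}
\item[a)] {\rm\cite{GS96}}
For each $n\geq1$ there is an explicit function field with constant field $\IF_4$, genus at most $2^n$, and at least $2^n$ rational places.
\item[b)] {\rm\cite[Corollary~5.2.10]{Sti09}}
A function field of genus $\gamma$ over $\IF_4$ has a place of degree $n$ whenever $2\gamma+1\leq2^{n-1}$.
\item[c)] {\rm\cite{Ser58}}
The \emph{Cartier operator} $\mathsf{C}$ is an additive map on differentials with $\mathsf{C}(f^2\alpha)=f\,\mathsf{C}(\alpha)$.
At any place with local parameter $z$ it maps $\sum_na_nz^n\,dz/z$ to $\sum_na_{2n}^{1/2}z^n\,dz/z$, where the $a_n$ lie in the residue field.
\end{enumerate}
\end{fact}
For each $p=4^J$ with $J\geq1$, fix a function field of genus $\gamma\leq p$ with rational places $P_1,\ldots,P_p$ and local parameters $z_1,\ldots,z_p$.
Fix also a place $Q$ of degree $2p$ and a place $E$ of degree $16p$.
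The \emph{$N$-jet} of a function regular at $P_i$ is its expansion modulo $z_i^N$.

\begin{lemma}\label{l:Phi}
\begin{enumerate}
\item[a)] Evaluation at $Q$ maps $\calL(E)$ onto the residue field of $Q$.
A function in $\calL(E)$ is determined by its $17$-jets at $P_1,\ldots,P_p$.
\item[b)] There is an $\IF_4$-linear map $\Phi$ of the function field such that every $f\in\calL(3E)$ satisfies
$\Phi(f)\in\calL(E)$ and $\Phi(f)(Q)^4=f(Q)$.
\item[c)] For such $f$, the $N$-jet of $\Phi(f)$ at $P_i$ is computable in time polynomial in $N$,
given the $4N$-jet of $f$ and the $N$-jets of $\Phi(z_i^s)$, $0\leq s<4$, at $P_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item[a)] This follows from $\deg(E-Q)>2\gamma-2$ and $\deg E<17p$.
\item[b)]
Let $\alpha:=dz/z$ for a local parameter $z$ at $Q$, and put $A:=4\Div(\alpha)+4Q-E$.
Then $Q$ does not occur in $A$, and $\deg A\leq4(2p-2)+8p-16p<0$.
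By Riemann--Roch, the differentials with divisor $\geq A$ have codimension $\deg Q$ among those with divisor $\geq A-Q$.
Hence there is $\beta$ with $\Div(\beta)\geq A-Q$ whose expansion at $Q$ is $(1+\cdots)\,dz/z$.
Put
\[ \Phi(f)\;:=\;\mathsf{C}^2(f\beta)/\alpha\enspace . \]
This map is additive with $\Phi(a^4f)=a\Phi(f)$, and so it is $\IF_4$-linear.
By Fact~\ref{f:Curves}c), a differential of order $\geq4e$ at some place is mapped by $\mathsf{C}^2$ to one of order $\geq e$.
If $f$ is regular at a place $P\neq Q,E$, then $\operatorname{ord}_P(f\beta)\geq4\operatorname{ord}_P(\alpha)$, so $\Phi(f)$ is regular at $P$.
For $f\in\calL(3E)$ we have $\operatorname{ord}_E(f\beta)\geq4\operatorname{ord}_E(\alpha)-4$, so $\operatorname{ord}_E\Phi(f)\geq-1$.
At $Q$ we have $f\beta=(f(Q)+\cdots)\,dz/z$, so $\Phi(f)$ is regular there with value $f(Q)^{1/4}$.
\item[c)]
Write $f=\sum_{n<4N}a_nz_i^n+z_i^{4N}h$ with $h$ regular at $P_i$. Then
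\[ \Phi(f)\;=\;\sum\nolimits_{n<4N}a_n\,z_i^{\lfloor n/4\rfloor}\,\Phi\big(z_i^{n\bmod4}\big)\;+\;z_i^N\Phi(h)\enspace , \]
and $\Phi$ preserves regularity at $P_i$.
\qed\end{enumerate}
\end{proof}

\subsection{Proof of the Linear-Time Theorem}\label{ss:Series}

Let $\theta$ generate the residue field of $Q$ over $\IF_2$.
It has degree $4p$, so a polynomial over $\IF_2$ of degree below $2p$ is determined by its value at $\theta$.
For $0\leq j\leq J$ put $b_j:=p/4^j$.

\begin{definition}\label{d:Item}
A \emph{$(p,j)$-item} for $x\in\IF_2[[t]]$ arises from polynomials $x_k\in\IF_2[t]$ and functions $f_k\in\calL(E)$, $0\leq k<4^j$, with
\[ \deg x_k<2b_j,\qquad x\equiv\sum\nolimits_kx_kt^{b_jk}\pmod{t^p},\qquad f_k(Q)=x_k(\theta)^{4^j}\enspace . \]
For $j=J$ we require that $f_k=x_k\in\{0,1\}$ be the coefficients of $x$.
Fix once and for all $e_s\in\calL(E)$ with $e_s(Q)=\theta^{sp}$ for $0\leq s<4$.
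The item lists, for one place $P_i$ after another, the $17\cdot4^j$-jets at $P_i$ of all $f_k$, all $e_s$, and all $\Phi(z_i^s)$.
\end{definition}
By Lemma~\ref{l:Phi}a), items exist for every $x$, and a $(p,0)$-item determines $x$ modulo $t^p$.
A $(p,j)$-item has length $\Theta(p\cdot16^j)$, including separators.

\begin{lemma}\label{l:Item}
There is a constant $L\geq16$ with the following property.
From $(p,\min\{j+1,J\})$-items for $x$ and $x'$, a multitape Turing machine computes $(p,j)$-items for $x+x'$ and $xx'$ in time $\calO(pL^j)$.
\end{lemma}
\begin{proof}
For $j=J$, use the school method and copy the fixed jets.
This takes time polynomial in $p=4^J$.

For $j<J$ let $b:=b_{j+1}$, and define for $k<4^j$
\[ y_k\;:=\;\sum_{s<4}t^{sb}\sum_{i+i'=4k+s}x_ix'_{i'},\qquad
h_k\;:=\;\sum_{s<4}e_s\sum_{i+i'=4k+s}f_if'_{i'}\;\in\;\calL(3E)\enspace . \]
Then $\deg y_k<7b<2b_j$, and $xx'\equiv\sum_ky_kt^{b_jk}$ modulo $t^p$.
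Since $b\cdot4^{j+1}=p$, we have $h_k(Q)=y_k(\theta)^{4^{j+1}}$.
By Lemma~\ref{l:Phi}b), the functions $\Phi(h_k)$ therefore define a $(p,j)$-item for $xx'$.
For $x+x'$, replace the inner sums by $x_{4k+s}+x'_{4k+s}$ and $f_{4k+s}+f'_{4k+s}$.

By Lemma~\ref{l:Phi}c), the output at a place depends only on the $\calO(16^j)$ input symbols at that place,
and is computed in time polynomial in their number.
The fixed jets are merely truncated.
So a single pass over the $p$ places suffices.
\qed\end{proof}

\begin{proof}[Theorem~\ref{t:Series}]
Choose an integer $a$ with $4^a\geq2L$.
A name of $x$ consists of \emph{stages} $s=1,2,\ldots$.
Stage $s$ contains one $(4^J,j)$-item for $x$ for each pair with $J\geq1$, $0\leq j\leq J$ and $J+aj=s$, in order of increasing $j$.
Separators mark the stages and items, and indicate whether $j=0$ or $j=J$.
Summing over the items of stage $s$,
\begin{equation}\label{e:Stage}
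\sum\nolimits_j4^JL^j\;=\;4^s\sum\nolimits_j(L/4^a)^j\;\leq\;2\cdot4^s\enspace .
\end{equation}
Stage $s$ also contains a $(4^s,0)$-item.
It thus has length $\Theta(4^s)$ and determines $x$ modulo $t^{4^s}$.
Conversely, a valid stage $s$ can be chosen as a function of $x\bmod t^{4^s}$.
Observation~\ref{o:Transfer} shows that the representation is linearly standard.
Both translations are computable, because the curves are explicit and the auxiliary data can be found by search and linear algebra.

To print stage $s$ of a sum or product, read the inputs up to stage $s+a$, keeping the last $a+1$ stages on work tapes.
An output item $(4^J,j)$ with $j<J$ needs the input items $(4^J,j+1)$.
These lie in stage $s+a$, in the order in which they are needed.
An output item with $j=J$ comes last in its stage, and needs the last input items of stage $s$.
By Lemma~\ref{l:Item} and \eqref{e:Stage}, the stage takes time $\calO(4^s)$.
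Hence the first $n$ bits take time $\calO(n)$.
\qed\end{proof}

\section{Concluding Comments}

Within the class of encodings singled out in \cite{LZ20}, real multiplication and division can be made almost as cheap as addition (Theorem~\ref{t:Real}).
For power series, multiplication can be made as cheap as addition up to a constant factor (Theorem~\ref{t:Series}).
So the criterion of \cite{LZ20} fixes how much information a name carries, but leaves room for substantially different algorithmic behavior.

These results have limits.
For the reals, Question~\ref{q:Main} is settled only up to the factor $\lambda(n)^{\calO(1)}$.
Our translations to and from positional notation are slow compared with the arithmetic, so nothing follows for the multiplication of integers in binary.
The exponent in Theorem~\ref{t:Real}b) grows with the rational function, and the constants are far from practical.

\begin{question}
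Is there a linearly standard representation of $[0;1]$ with addition and multiplication in time $\calO(n)$?
The method of Section~\ref{s:Series} does not carry over, as it relies on the Frobenius map.

Can Theorem~\ref{t:Real} be extended to include the maximum, the square root, or the exponential function?
\end{question}

\end{document}
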